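# Rogue wave patterns in arbitrary solutions of the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue patterns of the rational solutions of the nonlinear Schrödinger equation are known to follow the roots of Adler–Moser polynomials. We extend this description to every smooth solution that is nearly a plane wave along the border of a space-time rectangle of large size $A$. Nothing is assumed inside the rectangle. We prove that such a solution is, up to an error $O(A^{-1})$, a pattern of rogue waves placed at the dilated zeros of a holomorphic function $\tau$, with one Peregrine wave for each simple zero. The potential $-2(\ln\tau)''$ always has trivial monodromy, and every such potential occurs. If the pattern is isolated, then $\tau$ is an Adler–Moser polynomial. The simple-root theorem for rational solutions follows as a special case, with the same error.

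## I. Introduction

A rogue wave is a tall, short-lived peak in an otherwise moderate wave field [1]. Its standard model is Peregrine's solution of the nonlinear Schrödinger (NLS) equation [2], which has been produced in optical fibers and water tanks [3,4]. This solution is the first member of a family of rational solutions, whose $N$-th member carries $N-1$ internal complex parameters [5–7].

For large parameters, these solutions break into Peregrine waves arranged in regular figures [8]. Yang and Yang explained the case of one large parameter by the Yablonskii–Vorob'ev hierarchy [9]. They then proved the result from which we start [10]. If $a_{2j+1}=\kappa_jA^{2j+1}$ and the Adler–Moser polynomial with parameters $\kappa_j$ has only simple roots $z_j$, then near each point $x+it=Az_j$ the solution is a Peregrine wave up to $O(A^{-1})$. Multiple roots were treated by Lin and Ling [11] and by Yang and Yang [12], and patterns governed by Umemura polynomials were found in [13]. All these results rest on explicit formulas for the rational solutions. The closest result outside that family is due to Bertola and Tovbis [14]. For a class of semiclassical solutions near a gradient catastrophe, they found Peregrine waves at the poles of the tritronquée solution of Painlevé I.

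The rational solutions of a given order form a finite-dimensional family, and a wave observed in a bounded window need not belong to it. Does the link between patterns and roots hold for general solutions? Which patterns can then occur, and what singles out the Adler–Moser polynomials?

In this paper, we answer these questions. We replace the solution formula by a single inequality along the border of the window. Theorem 1 shows that this inequality alone forces a rogue pattern inside, with the same error as in [10] and with zeros of any multiplicity allowed. Theorem 2 is a converse to [10]: an isolated pattern must have the Adler–Moser shape. Theorem 3 shows that all patterns allowed by Theorem 1 occur.

Our proof adapts several known ideas. Eigenfunctions based at the corners of a rectangle were used by Fokas and Its [15]. An entire fundamental matrix near the branch points was used by Bilman and Miller [7], and small-norm $\bar\partial$ problems by McLaughlin and Miller [16]. Our treatment of poles is related to the modified parametrix of [14] and to the strata of Segal and Wilson [17]. Meromorphic continuation of a potential with trivial monodromy on a closed curve, which we reprove in the form we need, was studied by Ishkin [18].

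## II. Preliminaries

We consider
$$iu_t+\tfrac12u_{xx}+|u|^2u=0. \tag{1}$$
We put $u=\psi e^{it}$ and $\nu=|\psi|^2-1$, and call $\psi$ a solution as well. The point $(x,t)$ is labeled by $p=x+it$. Functions of $p$ need not be holomorphic. An asterisk denotes entrywise complex conjugation, and $\langle\mu\rangle=1+|\mu|$.

### A. Lax pair and rational rogue waves

Equation (1) is the compatibility condition of
$$\Psi_x=U\Psi,\quad \Psi_t=(i\mu U+B)\Psi,\qquad U=\begin{pmatrix}\mu&\psi\\-\psi^*&-\mu\end{pmatrix},\quad B=\frac i2\begin{pmatrix}\nu&\psi_x\\ \psi_x^*&-\nu\end{pmatrix}. \tag{2}$$
This system is invariant under
$$\Psi\mapsto\Psi^\sharp(\mu)=J\,\Psi(-\mu^*)^*J^{-1},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
For $\psi=1$ we write $U=U_0$ and $\Psi_0(p)=\exp[(x+i\mu t)U_0]$. The vectors $\mathbf e=(1,-1)^T$ and $\mathbf f=(1,1)^T$ satisfy $U_0\mathbf e=(\mu-1)\mathbf f$ and $U_0\mathbf f=(\mu+1)\mathbf e$.

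Let $Y(\mu)$ be meromorphic near $\mu=1$, with $\det Y=1$ and a pole of order $m\ge0$. There is exactly one rational matrix $D=D[Y]$ with $D^\sharp=D$, $\det D=1$, $D(\infty)=I$ and no poles other than $\pm1$, such that $DY$ is holomorphic at $\mu=1$. It has the form
$$D=b^m\prod_{j=1}^{2m}\left[Q_j+b^{-1}(I-Q_j)\right],\qquad b=\frac{\mu-1}{\mu+1}, \tag{3}$$
where the $Q_j$ are rank-one orthogonal projections.

Indeed, $b^mY$ is holomorphic, and its determinant vanishes to order $2m$. Choose the range of each $Q_j$ to contain the range, at $\mu=1$, of the matrix that its factor multiplies. Then each factor preserves holomorphy and lowers that order by one. Uniqueness follows from Liouville's theorem. By (3), $D^{\pm1}$ is bounded outside the discs $|\mu\mp1|<1/8$ by a constant depending only on $m$.

Each factor is a Darboux transformation, and $D[\Psi_0(p)Y]\Psi_0(p)$ solves (2) with the potential
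$$\psi_Y(p)=1-2\lim_{\mu\to\infty}\mu\,D[\Psi_0(p)Y]_{12}. \tag{4}$$
These are the rational rogue waves in Darboux form [5,7], translations included. For $m=0$ we get the background $\psi=1$, which has order zero.

For $m\ge1$, write $Y=H\operatorname{diag}\big((\mu-1)^{-m},(\mu-1)^m\big)\tilde H$ with $H,\tilde H$ holomorphic and invertible. We call the first column $\mathbf v$ of $H$ the seed. If $\mathbf v(1)$ is not parallel to $\mathbf e$, the wave has order $2m$. Otherwise the first transformation only reverses the sign of the background, and the order is $2m-1$.

For example, let $m=1$ and $\mathbf v=\mathbf e+\beta(\mu-1)\mathbf f+O((\mu-1)^2)$. The two projections in (4) are onto $\mathbf e$ and $\mathbf e+2(p+\beta)\mathbf f$. This gives the Peregrine wave
$$\psi_Y(p)=\hat u_1(p+\beta),\qquad \hat u_1(x+it)=1-\frac{4(1+2it)}{1+4x^2+4t^2}. \tag{5}$$

### B. Trivial monodromy and Adler–Moser polynomials

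A meromorphic function $V(z)$ on a simply connected domain has *trivial monodromy* if all solutions of
$$y''=(E+V)y \tag{6}$$
are meromorphic for every $E\in\mathbb C$. We use two results of Duistermaat and Grünbaum [19, Sec. 3].

First, $V$ has trivial monodromy if and only if its expansion at each pole $z_0$ has the form
$$V=\sum_{j\ge-2}c_j(z-z_0)^j,\qquad c_{-2}=n(n+1),\quad c_{-1}=c_1=\dots=c_{2n-1}=0, \tag{7}$$
for a positive integer $n$. We call $n$ the index of $z_0$, and give regular points the index $0$. Thus $V=-2(\ln\tau)''$, where $\tau$ is holomorphic and vanishes to order $n(n+1)/2$ at a point of index $n$.

Second, a rational $V$ vanishing at infinity has trivial monodromy if and only if one can take $\tau=\Theta_N(z-z_c)$ for some $N\ge0$ and $z_c\in\mathbb C$. Here $\Theta_0=1$, and $\Theta_N$ is the Adler–Moser polynomial [20]
$$\Theta_N\propto\det_{1\le i,j\le N}(\theta_{2i-j}),\qquad \sum_{k\ge0}\theta_k(z)\epsilon^k=\exp\Big(z\epsilon+\sum_{j\ge1}\kappa_j\epsilon^{2j+1}\Big), \tag{8}$$
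with arbitrary complex $\kappa_j$ and $\theta_k=0$ for $k<0$.

## III. Analytical predictions for rogue patterns in arbitrary solutions

Let $R$ be a closed rectangle with sides parallel to the axes, and let $R_0$ be a second such rectangle in its interior. The *frame* $\Omega$ is the closure of $R\setminus R_0$. It may be as thin as we like.

Let $A\to\infty$ along a sequence, and let $\psi=\psi_A$ be any smooth solution on the dilated rectangle $AR$. We call these solutions *calm on $\Omega$* if, for some constant $K$,
$$\big||\psi|^2-1\big|+\sum_{j=1}^4|\partial_x^j\psi|\le KA^{-2}\qquad\text{on }A\Omega. \tag{9}$$
The power $A^{-2}$ is what one Peregrine wave produces at distance $A$. The constant $K$ need not be small.

By (1), the phase of $\psi$ varies by $O(A^{-1})$ on $A\Omega$. We remove a constant phase, so that $\psi=re^{i\varphi}=1+O(A^{-1})$ there. For $z\in\Omega$ we define
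$$V_A(z)=A^2\,(1-r^2-i\varphi_x)\big|_{p=Az}. \tag{10}$$

**Theorem 1.** *Let the solutions $\psi_A$ be calm on $\Omega$. Along a subsequence, $V_A$ converges weak-star in $L^\infty(\Omega)$ to a potential $V=-2(\ln\tau)''$ that has trivial monodromy in the interior of $R$. The function $\tau$ has finitely many zeros $z_j$, and the following statements hold for some $c>0$.*

*(a) For every $\epsilon>0$, we have $\psi=1+O(A^{-1})$ uniformly on the part of $AR$ at distance at least $\epsilon A$ from all points $Az_j$.*

*(b) If $z_j$ is simple, there is a point $p_j=Az_j+o(A)$ such that*
$$\psi(p)=\hat u_1(p-p_j)+O(A^{-1})\qquad\text{uniformly for }|p-Az_j|\le cA. \tag{11}$$
*Moreover, $p_j=Az_j+O(A\eta_A)$, where*
$$\eta_A=A^{-2}+\sup_\Omega|V_A-V|+\sup_{A\Omega}\big(A|r_x|+A^2|r_{xx}|\big).$$

*(c) Let $z_j$ have multiplicity $n(n+1)/2$ with $n\ge2$, and fix $\rho>0$. For every $p$ with $|p-Az_j|\le cA$, some rational rogue wave of order $n$ differs from $\psi$ by $O(A^{-1})$ on the disc of radius $\rho$ about $p$, uniformly in $p$. There are also points $p_j=Az_j+o(A)$ such that $\psi(p_j+\cdot)$ converges locally uniformly to a rational rogue wave of positive order.*

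In particular, if all zeros are simple, then on the whole rectangle $AR$,
$$u(x,t)=e^{it}\Big[1+\sum_j\big(\hat u_1(p-p_j)-1\big)\Big]+O(A^{-1}). \tag{12}$$

The theorem assumes no bound on the amplitude, the energy or the number of peaks inside the frame. The pattern can also be read off from the frame. If $m_j$ is the multiplicity of $z_j$, integration once around $\Omega$ gives
$$\sum_jm_jz_j^{\,l}=\frac1{4\pi i(l+1)}\oint z^{l+1}V\,dz,\qquad l=0,1,2,\dots .$$

The next theorem treats a pattern whose calm surroundings are much larger than the pattern itself.

**Theorem 2.** *Let $\psi_A$ be smooth solutions on $|p|\le\rho_AA$, where $\rho_A\to\infty$ arbitrarily slowly. Suppose that the left side of (9) is at most $K|p|^{-2}$ for $A\le|p|\le\rho_AA$. Then, along a subsequence, the conclusions of Theorem 1 hold on all large squares centered at the origin with one function $\tau=\Theta_N(z-z_c)$, for some $N$, $z_c$ and $\kappa_1,\dots,\kappa_{N-1}$.*

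Without this isolation, trivial monodromy is the only restriction.

**Theorem 3.** *Let $V$ have trivial monodromy in a neighborhood of $R$ and no poles in $\Omega$. For all large $A$ there are smooth solutions on $AR$, calm on $\Omega$, for which $V_A\to V$ uniformly on $\Omega$.*

## IV. Analytical confirmation and examples

### A. The rational solutions

We first recover the theorem of [10]. There $\psi=f_1/f_0$, where $f_n$ is the determinant denoted by $\sigma_n$ in [10], and $a_{2j+1}=\kappa_jA^{2j+1}$. Take any frame that surrounds the roots of $\Theta_N$.

In the Laplace expansion of $f_n$ [10, Sec. V], divide the $j$-th argument of each Schur polynomial by $A^j$. The first arguments become $z+n/A$ and $z^*-n/A$. All other arguments, and the relative weights of the terms, involve only even powers of $A^{-1}$.

Hence $f_n=\Sigma(z,n/A,A^{-2})$ up to a constant independent of $n$. Here $\Sigma(z,y,\varepsilon)$ is a polynomial in $z,z^*,y,\varepsilon$, and for real $y$,
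$$\Sigma(z,y,0)=\Theta_N(z+y)\,\Theta_N(z-y)^*,\qquad \Sigma(z,-y,\varepsilon)=\Sigma(z,y,\varepsilon)^*.$$
The real part of $\ln\Sigma$ is therefore even in $y$, and its imaginary part is odd. With $h=\Theta_N'/\Theta_N$, we get on the frame
$$\ln r=A^{-2}\operatorname{Re}h'+O(A^{-4}),\qquad \varphi=2A^{-1}\operatorname{Im}h+O(A^{-3}).$$
These expansions may be differentiated in $\operatorname{Re}z$ and $\operatorname{Im}z$.

Thus (9) holds, $\tau=\Theta_N$, and $\eta_A=O(A^{-2})$. Theorem 1(b) gives $p_j=Az_j+O(A^{-1})$ at each simple root. If all roots are simple, (12) therefore holds with $p_j=Az_j$. This is the prediction of [10], now with a uniform error on every region $|p|=O(A)$.

### B. Other patterns

Let $V=\sum_j2(z-z_j)^{-2}+V_0(z)$ with $V_0$ holomorphic. Condition (7) becomes
$$V_0'(z_j)=4\sum_{i\ne j}(z_j-z_i)^{-3}. \tag{13}$$
For $V_0=0$ these are the equations of Airault, McKean and Moser [21].

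For any distinct points $z_1,\dots,z_M$, a polynomial $V_0$ satisfying (13) exists by interpolation. By Theorems 1 and 3, every finite configuration is therefore a limiting Peregrine pattern of exact solutions in some rectangle. By Theorem 2, it can be isolated only if it is a translated Adler–Moser root set. For instance, a pair of Peregrine waves can occur, but it cannot be isolated in the sense of Theorem 2.

Theorem 3 also gives lattices from $V=2\wp(z)$. It gives the root patterns of all Wronskians of Hermite polynomials, from the potentials of Oblomkov [22]. Finally, $V=2y$ satisfies (7) whenever $y''=6y^2+z$, so the Painlevé I pole patterns that appear in [14] belong to the same class.

## V. Proof of Theorem 1

We first show that near $\mu=1$ the Lax pair on the frame reduces to (6). We then encode $\psi$ on the whole rectangle in a $\bar\partial$ problem whose data come from the frame. Away from $\mu=\pm1$ these data are small, and near $\pm1$ they produce the rogue waves.

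Translate the plane so that $0$ is an interior point of $\Omega$. Adjust the phase by $O(A^{-1})$ so that $\psi(0)>0$. Let $\Psi$ solve (2) on $AR$ with $\Psi(0)=I$. The letter $c$ denotes positive constants that may change from line to line.

We use the operator $\bar\partial^{-1}f(\mu)=\pi^{-1}\int f(\mu')(\mu-\mu')^{-1}d^2\mu'$. Splitting the integral at $|\mu-\mu'|^2=\|f\|_1/\|f\|_\infty$ gives
$$\|\bar\partial^{-1}f\|_\infty\lesssim(\|f\|_1\|f\|_\infty)^{1/2}. \tag{14}$$

### A. The long-wave limit on the frame

Let $\sigma_1,\sigma_3$ be the Pauli matrices, and set
$$\mu=1+\frac{E}{2A^2},\quad G=\Big(\mathbf e,\frac{\mathbf f}{2A}\Big),\quad \Lambda=\begin{pmatrix}0&1\\E&0\end{pmatrix},\quad \sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
On the frame, (1) gives $\varphi_t=\nu+r_{xx}/(2r)-\varphi_x^2/2$. Multiplying $\Psi$ by $e^{-i\varphi\sigma_3/2}$ therefore turns the two coefficient matrices in (2) into
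$$\Big(\mu-\frac{i\varphi_x}2\Big)\sigma_3+rJ,\qquad i\Big(\mu^2+\frac{\varphi_x^2}4-\frac{r_{xx}}{4r}\Big)\sigma_3+\Big(i\mu-\frac{\varphi_x}2\Big)rJ+\frac{ir_x}2\sigma_1 .$$
In the basis $(\mathbf e,\mathbf f)$, the matrices $\sigma_3,J,\sigma_1$ become $\sigma_1,J,-\sigma_3$. So for $|\mu-1|\le1/4$, the matrix $\Phi_A(z,E)=G^{-1}e^{-i\varphi\sigma_3/2}\Psi(Az)G$ satisfies
$$\begin{aligned}A\partial_x\Phi_A&=\big[\Lambda+V_A\sigma_-+O(\langle E\rangle A^{-2})\big]\Phi_A,\\ A\partial_t\Phi_A&=i\big[\Lambda+(V_A-\tfrac12A^2r_{xx})\sigma_-+O(\langle E\rangle^2A^{-2}+A|r_x|)\big]\Phi_A .\end{aligned} \tag{15}$$

For bounded $E$, the coefficients are bounded. Along a subsequence, $V_A$ has a weak-star limit $V$, and $\Phi_A\to\Phi$ uniformly for $z\in\Omega$ and bounded $E$. The bounded term $A^2r_{xx}$ is the derivative of $Ar_x=O(A^{-1})$ with respect to $\operatorname{Re}z$, so it tends weakly to zero.

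The limits of (15) show that $\Phi$ is holomorphic in $z$, with
$$\Phi'=(\Lambda+V\sigma_-)\Phi,\qquad\Phi(0)=I. \tag{16}$$
Hence $V$ is holomorphic inside $\Omega$. We now narrow the frame slightly from both sides, so that $V$ is holomorphic near the closed frame. On the discarded outer strip, statement (a) is already known.

Since $V$ determines $\Phi$, no subsequence is needed here if $V_A$ already converges.

### B. A $\bar\partial$ problem for the solution

**Lemma 1.** *There is a smooth matrix $C(\mu)$, independent of $p$, with $\det C=1$ and $C^\sharp=C$, such that*
$$F=\Psi C\Psi_0^{-1},\qquad W=\Psi_0\,C^{-1}\bar\partial C\,\Psi_0^{-1}$$
*satisfy $\bar\partial F=FW$ and have the following properties. Estimates are uniform for $z=p/A$ in compact subsets of the interior of $R$.*

*(i) For fixed $A$ and $p$, we have $F\to I$ as $\mu\to\infty$, and $\psi(p)=1-2\lim\mu F_{12}$.*

*(ii) Outside the discs $|\mu\mp1|<1/8$,*
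$$|W|\lesssim\langle\mu\rangle^{-1}\exp\big[-cA\langle\mu\rangle\min(1,|\operatorname{Re}\mu|)\big].$$
*On this set, $\|W\|_\infty=O(1)$ and $\|W\|_1=O(A^{-1})$.*

*(iii) Let $W_A(z,E)=(2A^2)^{-1}G^{-1}WG$ for $|\mu-1|\le1/4$, and $W_A=0$ otherwise. Then $W_A=0$ for $|E|\le1$. In the norm $\|f\|=\sup_Ee^{c\sqrt{|E|}}|f|$, it converges with all derivatives in $\operatorname{Re}z$ and $\operatorname{Im}z$ to*
$$W_\infty(z,E)=e^{z\Lambda}C_\infty^{-1}\bar\partial C_\infty\,e^{-z\Lambda},\qquad C_\infty(E)=\lim G^{-1}CG .$$
*Moreover, $\|W_A-W_\infty\|=O(\eta_A)$.*

*(iv) $C_\infty$ is bounded. For $z\in\Omega$, the first row of $\Phi C_\infty e^{-z\Lambda}$ tends to $(1,0)$ as $E\to\infty$.*

**Proof.** *Step 1: approximate diagonalization.* Write
$$\mu=\frac{s^{-1}+s}2,\quad k=\frac{s^{-1}-s}2,\quad\theta=k(x+i\mu t),\quad \ell=\operatorname{Re}\theta,\quad S=\begin{pmatrix}1&-s\\-s&1\end{pmatrix}.$$
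Then $k^2=\mu^2-1$ and $\Psi_0=Se^{\theta\sigma_3}S^{-1}$. The slope $w=-v_2/v_1$ of a vector solution $v$ of (2) obeys
$$w_x=X(w):=\psi^*-2\mu w+\psi w^2,\qquad w_t=i\mu X(w)+\tfrac i2(\psi_xw^2-2\nu w-\psi_x^*).$$

For $0<|s|\le2$, put $\varepsilon=A^{-2}$ and
$$w_0=s\psi^*-s^2\psi_x^*+s^3(\psi_{xx}^*+\nu\psi^*),\qquad \tilde w_0=s\psi+s^2\psi_x+s^3(\psi_{xx}+\nu\psi).$$
On the frame, $X(w_0)=s\psi_x^*-s^2\psi_{xx}^*+O(s^3\varepsilon)$, and $\psi_t,\psi_{xt},\psi_{xxt}=O(\varepsilon)$. By (1), $w_0$ satisfies both slope equations with error $O(s^2\varepsilon)$. The symmetry $\sharp$ gives the corresponding statement for the vector $(-\tilde w_0,1)^T$.

The substitution $v=Ty$, with $T=\begin{pmatrix}1&-\tilde w_0\\-w_0&1\end{pmatrix}$, therefore yields
$$dy=(\sigma_3\,d\theta+\Delta)y,\qquad \Delta=\operatorname{diag}O(s\varepsilon)+O\Big(\frac{s^2\varepsilon}{\det T}\Big),\qquad\det T=2sk+O(s^2\varepsilon). \tag{17}$$
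In the diagonal $dt$ term we used $-i\mu s\nu+i\nu/2=O(s^2\varepsilon)$.

*Step 2: solutions based at the corners.* Fix a large $L$, assume $A|k|\ge L-1$, and put $\delta=(A|k|\langle\mu\rangle)^{-1}$. Along a path of length $O(A)$ in the frame, the off-diagonal entries of $\Delta$ have absolute integral $O(\delta)$. Its diagonal entries have absolute integral $O(1/L)$. The ratio $\gamma=y_2/y_1$ satisfies
$$d\gamma=(-2\,d\theta+\Delta_{22}-\Delta_{11})\gamma+\Delta_{21}-\Delta_{12}\gamma^2. \tag{18}$$

Choose a smooth real function $\omega(|s|)$, odd under $|s|\mapsto1/|s|$, equal to $1$ for $|s|\le1/4$ and to $0$ for $1/2\le|s|\le2$. For a corner $a$ of $AR$, let $v_a$ be a solution of (2) on $AR$ with slope $se^{-i\varphi}r^{\omega}$ at $a$. Its ratio $\gamma_a$ is $O(\delta)$ at $a$.

Let $\ell_{\min}$ be the minimum of $\ell$ on $AR$. Call $a$ *admissible* if $\ell(a)\le\ell_{\min}+3$. Every point of the frame can be reached from $a$ by a path in the frame that is monotone in $x$ and $t$. If $a$ is admissible, $\ell$ drops by at most $3$ between any earlier and later points of this path.

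The linear propagator in (18) is then bounded, so $\sup|\gamma_a|\lesssim\delta(1+\sup|\gamma_a|^2)$. For large $L$, continuity gives $\gamma_a=O(\delta)$ on the whole frame.

Let $a$ and $a'$ both be admissible. Subtracting their equations along a monotone path from $a$ to $0$ gives
$$(\gamma_a-\gamma_{a'})(0)=(\gamma_a-\gamma_{a'})(a)\exp\int_a^0\big[-2\,d\theta+\Delta_{22}-\Delta_{11}-\Delta_{12}(\gamma_a+\gamma_{a'})\big]=O(\delta e^{2\ell_{\min}}). \tag{19}$$
Here we use that $v_a$ and $v_{a'}$ are single-valued on the frame. This holds because $\psi$ solves (1) on all of $AR$.

Normalize $v_a(0)=S(1,g_a)^T$. Since $S^{-1}T(0)=I+O(\varepsilon/|k|)$, we obtain
$$g_a=O\big((A|k|)^{-1}\big),\qquad g_a-g_{a'}=O(\delta e^{2\ell_{\min}}). \tag{20}$$
The symmetry gives $g_a(-1/s^*)=-g_a(s)^*$, and $s\mapsto-1/s^*$ leaves $\ell$ unchanged. So (20) also holds for $|s|>2$.

The function $g_a$ is holomorphic in $s$ except where $\omega$ varies. There the linearization of (18) gives $\bar\partial g_a=O(\varepsilon e^{2\ell_{\min}})$.

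*Step 3: patching.* Let $\chi$ be a smooth step function with $\chi(y)=0$ for $y\le-1$ and $\chi(y)+\chi(-y)=1$. If $a_1,a_2$ are the corners adjacent to $a$, put
$$\pi_a=\chi(\ell(a_1)-\ell(a))\,\chi(\ell(a_2)-\ell(a)).$$
These four weights sum to one, and $\pi_a$ is supported where $a$ is admissible. Define
$$g=\chi(A|k|-L)\sum_a\pi_ag_a,\qquad M=\frac1{\sqrt{1-g(s)g(1/s)}}\begin{pmatrix}1&g(1/s)\\g(s)&1\end{pmatrix},\qquad C=SMS^{-1}.$$
The matrix $C$ is unchanged under $s\mapsto1/s$ and equals $I$ near $\mu=\pm1$. It is thus a smooth function of $\mu$, with $\det C=1$ and $C^\sharp=C$.

We have $\sum_a\bar\partial\pi_a=0$ and $|\bar\partial\pi_a|\lesssim A\langle\mu\rangle^2/|k|$. Hence (20) gives
$$|\bar\partial g|\lesssim\langle\mu\rangle|k|^{-2}e^{2\ell_{\min}}.$$
This bound also holds where $\chi(A|k|-L)$ varies, because $\ell$ is bounded there.

The off-diagonal entries of $M^{-1}\bar\partial M$ are bounded multiples of $\bar\partial g(s)$ and $\bar\partial g(1/s)$, respectively. The diagonal entries are bounded combinations of the two. Conjugation by $e^{\theta\sigma_3}$ multiplies the lower entry by $e^{-2\theta}$ and the upper entry by $e^{2\theta}$. Also, $s\mapsto1/s$ reverses the sign of $\theta$.

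Both $p$ and $0$ lie at distance at least $cA$ from the boundary of $AR$. At either point,
$$\ell-\ell_{\min}\ge cA\big(|\operatorname{Re}k|+|\operatorname{Im}\mu k|\big)\ge cA|k|\min(1,|\operatorname{Re}\mu|).$$
For the second inequality, $\operatorname{Re}k\operatorname{Im}k=\operatorname{Re}\mu\operatorname{Im}\mu$ shows that the two terms of $\operatorname{Im}\mu k$ have the same sign. We conclude that
$$|S^{-1}WS|\lesssim\langle\mu\rangle|k|^{-2}\exp\big[-cA|k|\min(1,|\operatorname{Re}\mu|)\big]. \tag{21}$$
Outside the two discs, $|k|$ is comparable to $\langle\mu\rangle$, and $S^{\pm1}$ is bounded for $|s|\le1$. This proves the pointwise bound in (ii). Integrating first in $\operatorname{Re}\mu$ gives the $L^1$ bound.

For (i), fix $A$ and let $s\to0$. Then (17) holds on all of $AR$, with $\varepsilon$ replaced by a constant. Step 2 gives $\gamma_a=O(s^2)$ there, and so
$$v_ae^{-\theta}=(1+O(s))\,\big(1,\,-s\psi^*+O(s^2)\big)^T.$$
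The first column of $FS$ has the same form, and the second follows by symmetry. Thus $F=I+O(s)$ and $F_{12}=s(1-\psi)+O(s^2)$, which is (i).

*Step 4: the limit near $\mu=1$.* For $|\mu-1|\le1/4$ we have $\omega=0$. Moreover, $G^{-1}S$ is a scalar multiple of $\hat S(\lambda_A)$, where
$$\hat S(\lambda)=\begin{pmatrix}1&-1\\ \lambda&\lambda\end{pmatrix},\qquad\lambda_A=\frac{2Ak}{\mu+1}=\lambda\,[1+O(EA^{-2})],\qquad\lambda^2=E.$$
Conjugation by $\hat S$ costs a factor $O(|\lambda|)$. So (21) gives $|W_A|\lesssim e^{-c\sqrt{|E|}}$, and each $z$-derivative costs only a power of $E$.

The number $g_a$ is determined by the vector $\Phi_A(a/A,E)^{-1}(1,\lambda_A)^T$, which converges for bounded $E$. The cutoffs converge with their derivatives, since $\theta(Az)\to\lambda z$. Together with the exponential bound, this proves the convergence in (iii), with a smaller $c$.

The limit $C_\infty$ is the result of applying Steps 2 and 3 directly to (16). In the basis $\hat S(\lambda)$, that system reads $y'=[\lambda\sigma_3+O(\lambda^{-1})]y$. Hence $\gamma_a=O(\lambda^{-1})$ and $y_1=e^{\lambda z}[1+O(\lambda^{-1})]$ on $\Omega$. It follows that $C_\infty$ is bounded. It also follows that the first row of $\Phi C_\infty e^{-z\Lambda}$, applied to $(1,\pm\lambda)^T$, gives $1+O(\lambda^{-1})$. This proves (iv).

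For the rate in (iii), we may assume that $\eta_A$ is small. If $|E|\ge\eta_A^{-1/4}$, the exponential bound already gives the claim.

For $1\le|E|\le\eta_A^{-1/4}$, write (15) and (16) in the basis $\hat S(\lambda)$. Their coefficients differ by $O(\eta_A|E|^3)$, which is small. The same bound holds for the differences of the initial ratios, the exponents $\theta$, and the cutoffs with their $\bar\partial$ derivatives. Subtracting the two versions of (18), we find that each $\gamma_a$ changes by $O(\eta_A|E|^3)$.

The exact formula (19) then shows that $g_a-g_{a'}$ changes by $O(\eta_A|E|^3e^{2\ell_{\min}})$. Step 3 now gives $|W_A-W_\infty|\lesssim\eta_A|E|^4e^{-c\sqrt{|E|}}$, as required. ∎

### C. Comparison with rational rogue waves

We call $Y(E)$ a *normalized solution* for $W_A(z)$ or $W_\infty(z)$ if it has the following properties:

- It solves the corresponding equation $\bar\partial Y=YW$ for $E\ne0$, with $\det Y=1$.
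- It has at most a pole at $E=0$.
- It equals $\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}+O(E^{-1})$ at infinity, for some $\alpha$.

**Lemma 2.** *Let $Y$ be a normalized solution for $W_A(z)$. Suppose that its pole order, $\alpha$, and the constant in $O(E^{-1})$ are bounded independently of $A$ and $z$. Then, uniformly for bounded $q$,*
$$\psi(Az+q)=\psi_{GYG^{-1}}(q)+O(A^{-1}).$$

**Proof.** Evaluate $F$ and $W$ at $p=Az+q$. The matrix $Y_q=\Psi_0(q)GYG^{-1}\Psi_0(q)^{-1}$ satisfies $\bar\partial Y_q=Y_qW$ for $0<|\mu-1|<1/4$.

In the basis $(\mathbf e,\mathbf f)$, conjugation by $G$ multiplies the upper right entry of $Y$ by $2A$ and divides the lower left entry by $2A$. On the annulus $1/8\le|\mu-1|\le1/4$, $|E|$ is of order $A^2$. So $Y_q=I+O(A^{-1})$ there.

Let $\chi_0$ be a cutoff equal to $1$ for $|\mu-1|\le1/8$ and supported in $|\mu-1|<1/4$. Define $Z=I+\chi_0(Y_q-I)$ in the right half-plane, and extend it by $Z^\sharp=Z$. Put $D=D[Y_q]$. Then $DZ$ is continuous and invertible everywhere, and $\Gamma=F(DZ)^{-1}$ satisfies
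$$\bar\partial\Gamma=\Gamma\widetilde W,\qquad \widetilde W=DZ\,(W-Z^{-1}\bar\partial Z)\,(DZ)^{-1}.$$

The matrix $\widetilde W$ vanishes in the discs $|\mu\mp1|<1/8$. Outside them, $D^{\pm1}$ is bounded by (3). Lemma 1(ii) therefore gives $\|\widetilde W\|_\infty=O(1)$ and $\|\widetilde W\|_1=O(A^{-1})$.

Since $\Gamma$ is continuous and tends to $I$,
$$\Gamma=I+\bar\partial^{-1}(\Gamma\widetilde W). \tag{22}$$
By (14), this integral operator has norm $O(A^{-1/2})$, so $\Gamma=O(1)$.

Now let $\mu\to+\infty$ along the real axis. The region $|\mu'-\mu|<\mu/2$ contributes an exponentially small amount to the integral. Dominated convergence on the remaining region gives
$$\lim\mu(\Gamma-I)=\pi^{-1}\int\Gamma\widetilde W\,d^2\mu=O(A^{-1}). \tag{23}$$
For large $\mu$ we have $F=\Gamma D$. The claim follows from Lemma 1(i) and (4). ∎

### D. The limiting problem

**Lemma 3.** *The function $V$ continues meromorphically to the interior of $R$, with trivial monodromy. At each point $z_0$, of index $n\ge0$, there is a normalized solution $Y^0$ for $W_\infty(z_0)$ of the form*
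$$Y^0=\begin{cases}\operatorname{diag}(E^{m},E^{-m})\,\tilde H,&n=2m,\\ \operatorname{diag}(E^{-m},E^{m})\,\tilde H,&n=2m-1,\end{cases}$$
*where $\tilde H$ is holomorphic and invertible near $E=0$.*

**Proof.** On bounded continuous row vectors, consider the equation
$$\mathbf y=(1,0)+\bar\partial^{-1}\big(\mathbf y\,W_\infty(z)\big). \tag{24}$$
Since $W_\infty$ is bounded and decays rapidly, the integral operator is compact and holomorphic in $z$ in the interior of $R$.

At $z=0$, any solution $\mathbf h$ of the homogeneous equation makes $\mathbf hC_\infty^{-1}$ entire and vanishing at infinity. Hence $\mathbf h=0$. By the analytic Fredholm theorem, (24) is uniquely solvable outside a discrete set of $z$, and $\mathbf y$ is meromorphic in $z$.

By Lemma 1(iv), $\mathbf y$ is the first row of $\Phi C_\infty e^{-z\Lambda}$ on the frame. So for every $E$, the row $\mathbf ye^{z\Lambda}C_\infty^{-1}$ continues a basis of solutions of (6) meromorphically. This continues $V=y''/y-E$ and proves that its monodromy is trivial.

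The rapid decay of $W_\infty$ gives $\mathbf y$ a complete asymptotic expansion in $E^{-1}$, locally uniformly off the discrete set. Thus
$$\mathbf y\,(1,\lambda)^T\sim\sum_{j\ge0}\xi_j(z)\lambda^{-j},\qquad\xi_0=1,\qquad2\xi_{j+1}'=V\xi_j-\xi_j'', \tag{25}$$
with meromorphic $\xi_j$. The recursion holds because $e^{\lambda z}\mathbf y(1,\lambda)^T$ solves (6).

Put $\zeta=z-z_0$. By induction, $\xi_j=\alpha_j\zeta^{-j}+O(\zeta^{1-j})$, where $\alpha_0=1$ and
$$2(j+1)\alpha_{j+1}=[j(j+1)-n(n+1)]\,\alpha_j.$$
In particular, $\alpha_n\ne0$.

Both entries of $\mathbf ye^{\zeta\Lambda}$ solve (6), whose exponents at $z_0$ are $-n$ and $n+1$. We may therefore expand
$$\mathbf y\,e^{\zeta\Lambda}=\sum_{l\ge-n}\mathbf x_l(E)\,\zeta^l.$$
This row solves the $\bar\partial$ equation with coefficient $W_\infty(z_0)$, and hence so does each $\mathbf x_l$. Its two entries have Wronskian $1$. Expressing them in the Frobenius basis gives
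$$(2n+1)\det\begin{pmatrix}\mathbf x_{-n}\\ \mathbf x_{n+1}\end{pmatrix}=1.$$

Let $b_i(\lambda)$ be the coefficient of $\zeta^i$ in $\mathbf y(1,\lambda)^T$. Cauchy's formula on a small circle and (25) give $b_i$ a complete expansion in $\lambda^{-1}$, with $b_i=O(\lambda^i)$ and $b_{-n}\sim\alpha_n\lambda^{-n}$. Also,
$$\mathbf x_l(1,\lambda)^T=\sum_{i=-n}^{l}\frac{b_i\lambda^{l-i}}{(l-i)!}.$$
The rows $\mathbf a=\mathbf x_{-n}/\alpha_n$ and $\mathbf b=(2n+1)\alpha_n\mathbf x_{n+1}$ therefore satisfy $\mathbf a(1,\lambda)^T\sim\lambda^{-n}$ and $\mathbf b(1,\lambda)^T=O(\lambda^{n+1})$.

Define
$$Y^0=\begin{pmatrix}E^m\mathbf a\\E^{-m}\mathbf b\end{pmatrix}\ \ (n=2m),\qquad Y^0=\begin{pmatrix}-E^{-m}\mathbf b\\E^m\mathbf a\end{pmatrix}\ \ (n=2m-1).$$
Separating even and odd powers of $\lambda$ shows that $Y^0$ equals a constant lower triangular matrix plus $O(E^{-1})$. One diagonal entry of that matrix is $1$. Since $\det Y^0=1$, so is the other. Finally, $\mathbf a$ and $\mathbf b$ are holomorphic near $E=0$, where $W_\infty$ vanishes. ∎

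### E. Completion of the proof

The poles of $V$ lie in a compact subset of the interior of $R$, so there are finitely many. Fix an interior point $z_0$ of index $n$. For $z$ near $z_0$ and large $A$, solve
$$H_A=I+\bar\partial^{-1}\Big(H_AY^0\,[W_A(z)-W_\infty(z_0)]\,(Y^0)^{-1}\Big).$$
The Neumann series converges by Lemma 1(iii), because the bracket is small and vanishes near the pole of $Y^0$.

The solution is holomorphic near $E=0$, is close to $I$, and equals $I+O(E^{-1})$ uniformly. Its determinant is $1$, since the bracket is traceless. As $A\to\infty$, $H_A$ converges with its $z$-derivatives to a matrix $H$, and $H_A-H=O(\eta_A)$. The limit is holomorphic in $z$ and equals $I$ at $z=z_0$.

For even $n$, put $Y=H_AY^0$. Its seed $\mathbf v$ is the second column of $H_A$, and $G\mathbf v$ is not parallel to $\mathbf e$ at $E=0$. For odd $n$, put
$$Y=(I-\alpha\sigma_-)H_AY^0,\qquad\alpha=\frac{(H_A)_{21}}{(H_A)_{11}}\bigg|_{E=0}.$$
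Now the seed $\mathbf v$ is the first column of $(I-\alpha\sigma_-)H_A$, and $G\mathbf v$ is parallel to $\mathbf e$ at $E=0$.

In both cases $Y$ is a normalized solution for $W_A(z)$, and $\psi_{GYG^{-1}}$ has order $n$. Lemma 2 gives the first claim of (c). For $n=0$, together with a finite covering, it gives (a).

*Every zero carries a wave.* Let $n\ge1$. A row $\mathbf h=\sum_{l=1}^m\mathbf h_lE^{-l}$ makes $\mathbf hY$ holomorphic at $0$ exactly when $\mathbf h\mathbf v=O(E^m)$. These are $2m$ linear equations in $2m$ unknowns. Their determinant $d_A(z)$ converges uniformly to a holomorphic function $d(z)$.

We have $d(z_0)=0$, because the limiting seed is constant there. At any zero of $d$, the row $\mathbf hY$ gives a nonzero solution of the homogeneous version of (24). So the zero $z_0$ is isolated. By the winding number, $d_A$ has a zero $z_A\to z_0$.

At $z_A$, let $D_A=D[GYG^{-1}]$. The row $\mathbf hG^{-1}$ is a polynomial in $(\mu-1)^{-1}$ without constant term, and we scale it to have unit norm. Its product with $D_A^{-1}$ is holomorphic at $\mu=1$. Matrices of the form (3) make up a compact set, so along a subsequence both this row and $D_A$ converge. The limiting row has a pole at $\mu=1$, so the limit $D_\infty$ is not $I$.

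We have $\psi_{GYG^{-1}}=\psi_{D_A^{-1}}$. Compactness and the uniqueness of $D[\,\cdot\,]$ show that these waves converge locally uniformly to $\psi_{D_\infty^{-1}}$, which has positive order. Lemma 2 completes the proof of (c).

*Simple zeros.* For $n=1$, the seed is proportional to $(1,\beta_A(z)E+O(E^2))^T$. Then $G\mathbf v$ is proportional to $\mathbf e+A\beta_A(\mu-1)\mathbf f+\cdots$. By (5) and Lemma 2,
$$\psi(Az+q)=\hat u_1\big(A\beta_A(z)+q\big)+O(A^{-1}) \tag{26}$$
for bounded $q$. The functions $\beta_A$ converge in $C^2$ to a holomorphic function $\beta$, with $\beta_A-\beta=O(\eta_A)$. The zeros of $\beta$ are those of $d$.

For $z\ne z_0$ near $z_0$, the limiting row $(1,-1/(\beta E))\,Y$ has no pole and tends to $(1,0)$. It therefore equals $\mathbf y$, and so $\xi_1=-1/\beta+O(1)$. On the other hand, (25) gives $\xi_1=-1/\zeta+O(1)$. Hence $\beta'(z_0)=1$.

It follows that $\beta_A$ has a unique zero $z_A$ near $z_0$, with $z_A\to z_0$ and $z_A-z_0=O(\eta_A)$. Its real differential $\mathcal L_A$ at $z_A$ tends to the identity. We take $p_j=Az_A$.

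Apply (26) at $(z_A,q)$ and at $(z_A+q/A,0)$. This gives $\hat u_1(\mathcal L_Aq)=\hat u_1(q)+O(A^{-1})$ for bounded $q$. By (5), $\hat u_1$ is a local diffeomorphism wherever $x\ne0$. Taking $q=1$ and $q=1+i$, we find that $\mathcal L_A$ is the identity up to $O(A^{-1})$.

Taylor's formula now gives, for $|q|\le cA$,
$$A\beta_A(z_A+q/A)=q+O\big((|q|+|q|^2)/A\big).$$
For small $c$, this error is at most $|q|/2$. Since $|\nabla\hat u_1(q)|\lesssim(1+|q|)^{-2}$, it changes $\hat u_1$ by $O(A^{-1})$. Inserting this into (26) at $(z_A+q/A,0)$ proves (11), and with it Theorem 1. ∎

## VI. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Apply Theorem 1 with $R_0=[-1,1]^2$ and $R=[-j,j]^2$ for $j=2,3,\dots$, and take a diagonal subsequence. The limits agree on overlaps. They define one potential $V$ with trivial monodromy on $\mathbb C$.

The hypothesis gives $V=O(|z|^{-2})$ at infinity. Thus $V$ is rational and vanishes at infinity. The second result quoted in Sec. II B gives $\tau=\Theta_N(z-z_c)$. ∎

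**Proof of Theorem 3.** We reverse the previous construction by $\bar\partial$ dressing [23]. Enlarge $R$ slightly without adding poles, and let $\Phi$ solve (16). It is single-valued by hypothesis. As noted in Step 4 of Lemma 1, Steps 2 and 3 apply directly to (16). They give $C_\infty$ and an exponentially decaying $W_\infty$, for which Lemma 3 holds.

Define $W(0)=2A^2GW_\infty(0,E)G^{-1}$ for $|E|\le\ln A$. Extend it by $W=-W^\sharp$ near $\mu=-1$, and by zero elsewhere. Put $W(p)=\Psi_0(p)W(0)\Psi_0(p)^{-1}$.

For $|E|\le\ln A$ we have $G^{-1}\Psi_0(Az)G=e^{z\Lambda}+O(A^{-2+o(1)})$, also after $z$-differentiation. Hence $W_A\to W_\infty$ in the sense of Lemma 1(iii).

Section V E supplies normalized solutions near every point of the original rectangle. Solving (22) by its Neumann series gives $F=\Gamma DZ$, with $\bar\partial F=FW$ and $F(\infty)=I$. Since $W$ is traceless, $\det F=1$. Liouville's theorem then shows that $F$ is unique and that the homogeneous problem has no nonzero solution. So $F^\sharp=F$, and the Fredholm alternative shows that $F$ is smooth in $p$.

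Expand $F=I+F_1/\mu+\cdots$ at infinity. The matrices $(F_x+FU_0)F^{-1}$ and $(F_t+i\mu FU_0)F^{-1}$ are entire in $\mu$. By their expansions and the symmetry, they equal $U$ and $i\mu U-i\partial_xF_1$, where $\psi=1-2(F_1)_{12}$.

The matrix $FU_0F^{-1}=U-\mu^{-1}\partial_xF_1+\cdots$ is traceless and has square $(\mu^2-1)I$. This gives $\nu=-2\partial_x(F_1)_{11}$, and hence $-i\partial_xF_1=B$. Thus $F\Psi_0$ solves (2), and $\psi$ is a solution on $AR$.

It remains to examine the frame, where $n=0$ and $D=I$. Put $\xi(z)=\lim_{E\to\infty}EY_{12}$. This function converges to $\xi_1$ with its derivatives. On the annulus about $\mu=1$, $W$ vanishes and
$$GYG^{-1}=I+\frac{\xi\,\mathbf e\mathbf f^T}{2A(\mu-1)}+\frac{Y_c}{A}+O(A^{-2}),$$
where $Y_c$ is bounded and independent of $\mu$.

To leading order, (23) is the residue of this expression plus that of its mirror image at $\mu=-1$. Therefore
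$$(F_1)_{11}=A^{-1}\operatorname{Re}\xi+O(A^{-2}),\qquad(F_1)_{12}=iA^{-1}\operatorname{Im}\xi+O(A^{-2}).$$
The Neumann series may be differentiated in $\operatorname{Re}z$ and $\operatorname{Im}z$ with the same bounds. Hence $\nu=O(A^{-2})$ and $\partial_x^j\psi=O(A^{-1-j})$ for $j\ge1$, which gives (9). Finally, (10) and (25) give
$$V_A=2\,\frac{\partial\xi}{\partial\operatorname{Re}z}+O(A^{-1})\longrightarrow2\xi_1'=V$$
uniformly on $\Omega$. ∎

## VII. Conclusions and discussions

We have shown that the description of rogue patterns by roots is a property of the NLS equation itself. Any smooth solution that is calm on a large frame contains, up to $O(A^{-1})$, only the background and rational rogue waves. These waves sit at the poles of a potential with trivial monodromy, which can be measured on the frame. Every such potential occurs, and isolation of the pattern forces the Adler–Moser polynomials.

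Our description at a multiple zero is local. Theorem 1(c) identifies the solution in each bounded window and shows that a wave is present. It does not determine how the cluster divides into separate waves. For rational solutions in particular parameter regimes, that finer information is given in [11–13]. For general solutions we leave it open.

The proof uses the Lax pair, its unitary symmetry, and the square-root branch points of the background spectrum. Other integrable equations with rogue waves share these features, so it is natural to ask whether the same theorems hold for them.
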